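\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[Anti-self-dual bihermitian surfaces]{On periodic Joyce metrics and the classification of anti-self-dual bihermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tS}{\tilde S}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\vsp}{\vspace{3mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
We determine which compact complex surfaces carry an anti-self-dual bihermitian metric. On hyperbolic and parabolic Inoue surfaces we also find all such metrics. They are quotients of Joyce metrics with infinitely many fixed points, and they are parametrized by an open cell. The method is related to the description of a twistor space as a pencil of toric surfaces.
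\end{abstract}

\maketitle

\section{Introduction}
In 1997, M.\,Pontecorvo \cite{P97} studied compact anti-self-dual 4-manifolds with two orthogonal complex structures inducing the given orientation. His result, with a supplement by G.\,Dloussky \cite{D06}, says that outside the hyperhermitian case the surface is a Hopf surface or a parabolic or hyperbolic Inoue surface, blown up at points of a disconnected anticanonical curve. If $b_2=0$ the metric is conformally flat. For $b_2>0$, the first examples were those of C.\,LeBrun \cite{L91b}, which have a circle action. A.\,Fujiki and Pontecorvo \cite{FP10} then smoothed singular models of the twistor spaces of Joyce metrics \cite{J95,F00}. They obtained examples on all hyperbolic and some parabolic Inoue surfaces, on their blowing-ups at nodes of the anticanonical curve, and on small deformations of these which keep that curve. This is a partial converse to Pontecorvo's theorem. It leaves open which surfaces in his list really occur, and it does not determine all the metrics on any one of them.

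In this paper we settle the first problem. Every surface in the list with $b_2>0$ occurs, with one exception: if a Hopf surface with contraction $(\alpha_1z_1,\alpha_2z_2)$ is blown up only over the curve $z_1=0$, then a metric exists exactly when $|\alpha_1|<|\alpha_2|$ (Theorem \ref{thm-main}). We also settle the second problem for all minimal surfaces. On a hyperbolic or parabolic Inoue surface, {\em every} anti-self-dual Hermitian metric is bihermitian, has a local torus action, and is given by an explicit formula. The conformal classes form a cell of dimension $b_2$ in the hyperbolic case and, modulo a one-parameter group of automorphisms, of dimension $b_2-1$ in the parabolic case (Theorem \ref{thm-inoue}). We do not determine all the metrics on non-minimal surfaces.

We take the picture of a pencil from N.\,Honda \cite{H06}. He recovers the twistor spaces of certain Joyce metrics from one toric surface in the half-anticanonical pencil. The constants in the equations of that surface are replaced by polynomials in the parameter $\lambda$ of the pencil, whose zeros mark the reducible members. In our situation the pencil lives on the universal cover, the deck group rescales $\lambda$, and the zeros form finitely many geometric progressions. A general twistor line covers the $\lambda$-line twice, with branch points $H\pm ir$. All our proofs are written in terms of the two functions $H$ and $r$ on the 4-manifold. In Section 2 we show that these functions exist and deduce the restriction on Hopf surfaces. In Section 3 we express the toric coordinates through them, which gives the metrics on Inoue surfaces. In Section 4 we linearize the same argument to prove that the metrics are unobstructed, and then we blow up.

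Several ingredients are due to others. The local formula in Section 3 is Joyce's ansatz, in the K\"ahler form found in \cite{CS04,Do09,AS12}. On parabolic Inoue surfaces it gives metrics of the type constructed in \cite{L91b}. The bound on the Lee class in Lemma \ref{lemma-c} is due to Apostolov and Dloussky \cite{AD}. The twisted complex in Lemma \ref{lemma-asd} was studied by Taubes \cite{T87}. The gluing in \S 4.3, including the balancing of two points, adapts the method of Arezzo and Pacard \cite{AP}.

\vsp\noindent
{\bf Notations and Conventions.}
A {\em bihermitian metric} on a surface $S=(M,J)$ is a metric which is Hermitian for $J$ and for a complex structure $J'\neq\pm J$ inducing the same orientation. We write $n=b_2(S)$, $\tS$ for the universal cover, and $K=U(1)\times U(1)$. On $(\mathbf C^*)^2$ we put $z_j=e^{w_j}$ and $w=\xi+i\theta$. The deck group will always be $\Gamma=\langle\gamma\rangle\times\Gamma_0$ with $\Gamma_0$ finite, and all objects on $\tS$ are understood to be $\Gamma_0$-invariant. A function or form {\em has factor} $m$ if $\gamma^*$ multiplies it by $m$. We write K\"ahler forms as $\omega=i\sum g_{j\bar k}\,dw_j\wedge d\bar w_k$, and $\Delta=\operatorname{div}\operatorname{grad}$. A function $F(H,r)$ is {\em axially harmonic} if $F_{HH}+F_{rr}+F_r/r=0$, that is, if it is harmonic on $\mathbf R^3$ with cylindrical coordinates $H,r$.

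\section{The functions attached to the pencil}
\subsection{Review of known results on the surfaces}
We use the following three kinds of minimal surfaces $S=\tS/\Gamma$ (see \cite{Oda,D88}).

\vsp\noindent
(D) {\em Diagonal Hopf surfaces.} Here $\tS=\mathbf C^2\backslash\{0\}$, the group $\Gamma$ consists of diagonal matrices, and $\gamma=(\alpha_1,\alpha_2)$ with $0<|\alpha_j|<1$. We write $E_j$ for the curve $z_j=0$.

\noindent
(P) {\em Parabolic Inoue surfaces.} Here $\tS$ is the toric surface whose fan consists of the ray through $(1,0)$ and the cones spanned by $(j,1)$ and $(j+1,1)$, $j\in\mathbf Z$. The group is generated by $\gamma(z_1,z_2)=(z_1z_2^n,tz_2)$, $0<|t|<1$. We put $A(\xi_1,\xi_2)=(\xi_1+n\xi_2,\xi_2)$.

\noindent
(H) {\em Hyperbolic Inoue surfaces.} The group is generated by $\gamma(w)=Aw$, where $A\in SL(2,\mathbf Z)$ has an eigenvalue $\beta>1$. Take a vector $e$ and a linear form $a$ with $Ae=\beta e$, $a\circ A=\beta a$ and $a(e)>0$. The ray through $e$ cuts $\{a>0\}$ into two open sectors, and these are subdivided by a smooth $A$-invariant fan. Then $\tS$ is the union of $\{a(\xi)<0\}$ and all the invariant curves of the corresponding toric surface.

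\vsp
In (P) and (H) we write $C_v$ for the curve belonging to a primitive vector $v$ of the fan. Then $\gamma(C_v)=C_{Av}$, and the compact curves $C_v$ form $n$ orbits. In all three cases the bivector
$$\sigma=\partial/\partial w_1\wedge\partial/\partial w_2$$
is holomorphic and $\Gamma$-invariant. It stays holomorphic if we blow up one of its zeros. We call a surface {\em admissible} if it is obtained from (D), (P) or (H) by finitely many such blowing-ups, possibly none. An admissible surface has $b_1=1$, $b_2^+=0$ and $K_S^2=-n$. The zero divisor of $\sigma$ on $\tS$ is reduced, and we denote it by $C$.

\begin{prop}\label{prop-P}
{\rm(\cite{P97,D06}; see \cite[Sections 1 and 3]{FP10})}
Suppose that a compact surface has an anti-self-dual bihermitian metric which is not hyperhermitian. Then its minimal model is a Hopf surface or a parabolic or hyperbolic Inoue surface, with a disconnected anticanonical curve. The surface arises from this model by successive blowing-ups at points of the anticanonical curve.
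\end{prop}

Such a surface is admissible. Only the Hopf case needs a comment. By \cite{K66} the deck group contains a central contraction. It is diagonal in suitable coordinates, because its quotient has at least two curves. Let $f\,\partial_{z_1}\wedge\partial_{z_2}$ define the anticanonical curve. By invariance, $f$ is a quadratic form or a combination of $z_1z_2$ and one pure power. Its zero set in $\tS$ is disconnected, so a coordinate change commuting with the contraction makes $f$ a multiple of $z_1z_2$. Each deck transformation then preserves each axis and commutes with the contraction, and hence is diagonal. We also recall that compact hyperhermitian surfaces are tori, K3 surfaces or Hopf surfaces \cite{B88}.

By \cite{B86}, a Hermitian metric on a compact surface is anti-self-dual iff it is locally conformal to a scalar-flat K\"ahler metric. Thus anti-self-dual Hermitian conformal classes on an admissible surface correspond to scalar-flat K\"ahler forms $\omega$ on $\tS$ with some factor $c>0$, taken up to scale. We call such a form a {\em solution} on $S$. Since $b_1=1$, we have $c\ne1$.

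\subsection{The existence of the pencil}
Let $\omega$ be any K\"ahler form on $\tS$. Off $C$, use local coordinates with $\sigma=\partial_1\wedge\partial_2$ and put $r=(\det g_{j\bar k})^{1/2}$. This is a constant multiple of $|\sigma|$, and the scalar curvature is a constant multiple of $\Delta\log r$. For a real 1-form $b$, with $b_j=b(\partial_j)$, define the real 1-form $Ib$ by requiring that
\begin{equation}\label{I}
r\,Ib\ \text{ is metrically dual to }\ (b_2\partial_1-b_1\partial_2)+\text{conjugate}.
\end{equation}
At a point where $g_{j\bar k}=r\delta_{jk}$ this reads $(Ib)_1=\bar b_2$, $(Ib)_2=-\bar b_1$. So $I$ is an orthogonal almost complex structure anticommuting with $J$. We put
$$\kappa=I\,dr.$$
If $\sigma=f\partial_1\wedge\partial_2$ in coordinates near a point of $C$, the $(1,0)$-part of the vector field dual to $\kappa$ is
\begin{equation}\label{modular}
\tfrac12(f_2\partial_1-f_1\partial_2)+f\cdot(\text{a smooth field}).
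\end{equation}
Thus $\kappa$ is smooth on $\tS$, and along $C$ its dual field does not depend on $\omega$. The aim of this subsection is the following result.

\begin{thm}\label{thm-H}
Let $\omega$ be a solution with factor $c$ on an admissible surface with $n>0$. Then
(i) its conformal class is bihermitian, and
(ii) there is a unique function $H$ with factor $c$ such that $dH=\kappa$.
\end{thm}

By Gauduchon's theorem \cite{G77} there is a positive function $u$ such that $u\omega$ is $\Gamma$-invariant and $\partial\bar\partial$-closed. In other words, $u$ is harmonic and has factor $c^{-1}$.

\begin{lemma}\label{lemma-gap}
Let $\omega$ be a K\"ahler form on $\tS$ with factor $c\neq 1$. All functions below are continuous.

(i) If $f\ge0$, $f\not\equiv0$ is subharmonic with factor $c^{-\nu}$, $0\le\nu\le1$, then $\nu\in\{0,1\}$ and $f$ is a multiple of $u^\nu$.

(ii) If $f\ge0$ is non-constant with factor $c^\mu$, and all its positive powers are subharmonic, then $\mu>0$.

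(iii) If $h$ is harmonic and $h\circ\gamma-h$ is constant, then $h$ is constant.

(iv) If $f:\tS\to(0,\infty]$, $f\not\equiv\infty$, is superharmonic with factor $c^{-\nu}$ and takes the value $\infty$, then $0<\nu<1$.
\end{lemma}

\noindent Proof.
In (i), $f/u^\nu$ descends to $S$ and has a maximum $M>0$. As $u^\nu$ is superharmonic, the strong maximum principle gives $f=Mu^\nu$. Then $u^\nu$ is harmonic, so $\nu\in\{0,1\}$. For (ii), apply (i) to a small power of $f$. In (iii), if the constant were non-zero, some $e^{\delta h}$ would have factor $c^{-1/2}$, contrary to (i). So $h$ descends to $S$ and is constant. In (iv), let $M$ be the minimum of $f/u^\nu$. If $\nu\notin(0,1)$, then $u^\nu$ is subharmonic. Hence $f=Mu^\nu$, which is finite everywhere, a contradiction.
\proofend

\begin{lemma}\label{lemma-c}
For a solution on an admissible surface we have $c<1$. If the minimal model is of type {\rm(H)}, then $\beta=c^{-\nu}$ with $0<\nu<1$.
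\end{lemma}

\noindent Proof.
Apply (ii) to $|z_2|$ in the cases (D) and (P), and (iv) to $-a(\xi)$ in the case (H).
\proofend

\begin{lemma}\label{lemma-kappa}
For any K\"ahler form, $\kappa$ is coclosed, and off $C$ the self-dual part $d^+\kappa$ is the product of the scalar curvature and a smooth form.
\end{lemma}

\noindent Proof.
Let $\Omega$ be the holomorphic 2-form dual to $\sigma$. The fundamental forms of $I$ and $IJ$ are constant multiples of $r\operatorname{Re}\Omega$ and $r\operatorname{Im}\Omega$. The quaternion relations show that the four 3-forms
$$*\kappa,\quad \omega\wedge\kappa,\quad \operatorname{Im}\Omega\wedge\kappa,\quad \operatorname{Re}\Omega\wedge\kappa$$
are respectively constant multiples of
$$r\,dr\wedge\operatorname{Re}\Omega,\quad r\,dr\wedge\operatorname{Im}\Omega,\quad d\log r\wedge\omega,\quad *\,d\log r.$$
The first three are closed. The differential of the last is $\Delta\log r$ times the volume form.
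\proofend

\vsp
Fix a circle $\ell\subset C$ which comes from a one-dimensional $K$-orbit in the cover of the minimal model and avoids the centers of the blowing-ups. By \eqref{modular}, the field dual to $\kappa$ is non-zero along $\ell$, tangent to $C$ and orthogonal to $\ell$. Hence, if $\kappa'$ is the form defined by $i\sigma$ in place of $\sigma$, then for every K\"ahler form we have
\begin{equation}\label{period}
\int_\ell\kappa=0,\qquad \int_\ell\kappa'\neq0.
\end{equation}

\begin{lemma}\label{lemma-asd}
Under the assumptions of Theorem \ref{thm-H}, the following holds.
(i) There is a self-dual 2-form $\eta\ne0$ with factor $c^{-1}$ which is parallel for $u^2g$.
(ii) A real 1-form $b$ with factor $c$ satisfying $d^+b=0$ and $\int_\ell b=0$ is the differential of a unique function with factor $c$.
\end{lemma}

\noindent Proof.
Consider the complex $\Lambda^0\to\Lambda^1\to\Lambda^+$ of real forms with factor $c$. It is an elliptic complex on $S$ twisted by a flat line bundle, so its Euler characteristic is $1-b_1+b_2^+=0$. Its cohomology groups therefore satisfy $\mathscr H^0=0$ and $\dim\mathscr H^1=\dim\mathscr H^2$. The space $\mathscr H^2$ is dual to the space of closed self-dual forms $\eta$ with factor $c^{-1}$.

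Take such an $\eta\neq0$. Since $W^+$ and the scalar curvature vanish, the Weitzenb\"ock formula reads $\Delta|\eta|^2=2|\nabla\eta|^2$. Closed self-dual forms satisfy the refined Kato inequality $|\nabla\eta|^2\ge\frac32|d|\eta||^2$ (see \cite{S91}). It follows that $|\eta|^{1/2}$ is subharmonic. It has factor $c^{-1}$, so it is a multiple of $u$ by Lemma \ref{lemma-gap} (i). Thus $\eta$ has constant length for $u^2g$. This metric is again scalar-flat and anti-self-dual, so the Weitzenb\"ock formula shows that $\eta$ is parallel for it. Two independent parallel forms would make $\Lambda^+$ a flat bundle over $S$. This is impossible, since $p_1(\Lambda^+)=K_S^2=-n$. Hence $\dim\mathscr H^1\le1$.

By Lemma \ref{lemma-kappa} and \eqref{period}, integration over $\ell$ is a non-zero linear function on $\mathscr H^1$. So it is an isomorphism onto $\mathbf R$, and both claims follow.
\proofend

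\vsp\noindent
{\bf Proof of Theorem \ref{thm-H}.}
After scaling, $\eta$ is the K\"ahler form of a complex structure $J'$ for $u^2g$. Both $\eta$ and $u^2g$ have factor $c^{-1}$, so $J'$ descends to $S$. We have $J'\ne\pm J$ because $u^2\omega$ is not closed. This proves (i). For (ii), apply Lemma \ref{lemma-asd} (ii) to $\kappa$.
\proofend

\vsp
We record three local consequences of $dH=I\,dr$, valid off $C$. The forms $dr$, $Jdr$, $dH$, $JdH$ are orthogonal and have the same length, and $H$ and $\log r$ are harmonic. Hence
\begin{equation}\label{morphism}
\Delta\,F(H,r)=|dr|^2\,(F_{HH}+F_{rr}+F_r/r).
\end{equation}
Where $dr\ne0$, we have $H_1r_2-H_2r_1>0$ and
\begin{equation}\label{metric}
\omega=\frac{i\,r}{H_1r_2-H_2r_1}\,(\partial H\wedge\bar\partial H+\partial r\wedge\bar\partial r).
\end{equation}
Finally, let $F$ be axially harmonic and define $x(H,r)$ by $dx=r(F_r\,dH-F_H\,dr)$. Then $r\,I\,dF=dx$. So \eqref{I} gives, for real constants $a_1,a_2$,
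\begin{equation}\label{killing}
dF(H,r)=a_1d\xi_1+a_2d\xi_2\ \Longrightarrow\ 2\nabla^{1,0}x=a_2\partial_{w_1}-a_1\partial_{w_2}.
\end{equation}
In that case the holomorphic field $a_2\partial_{\theta_1}-a_1\partial_{\theta_2}$ is Hamiltonian, and hence Killing.

\subsection{A restriction for Hopf surfaces}
For $y\in\mathbf R$ we put
$$R_y=\sqrt{(H-y)^2+r^2},\qquad p_y=\sqrt{R_y+(H-y)},\qquad q_y=\sqrt{R_y-(H-y)},$$
and we omit the subscript if $y=0$. Then $p_yq_y=r$, and $1/R_y$, $\log p_y$, $\log q_y$ are axially harmonic.

\begin{prop}\label{prop-hopf}
Let $S$ be admissible with $n>0$ and with minimal model of type {\rm(D)}. Suppose that all the centers lie over $E_1$. If $S$ has a solution, then $q/|z_2|$ is constant and $|\alpha_1|<|\alpha_2|$.
\end{prop}

\noindent Proof.
The divisor $C$ consists of $E_2$ and the strict transform $E_1'$ of $E_1$. By \eqref{modular}, $H$ is a strictly increasing function of $|z_1|$ on $E_2$, and a strictly decreasing function of $|z_2|$ on $E_1'$. Since $H\circ\gamma=cH$ and $c<1$, we get $H>0$ on $E_2$ and $H<0$ on $E_1'$. So $q$ vanishes only on $E_2$, and $p$ only on $E_1'$. As $pq=r$, the function $\log(q/|z_2|)$ is smooth. It is harmonic by \eqref{morphism}, and hence constant by Lemma \ref{lemma-gap} (iii). In particular $c=|\alpha_2|^2$.

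The function $|z_1|/p$ is continuous, it vanishes on the exceptional curves, and its logarithm is harmonic elsewhere. Its factor is $|\alpha_1|/|\alpha_2|$, which is less than $1$ by Lemma \ref{lemma-gap} (ii).
\proofend

\section{An explicit construction of the metrics on Inoue surfaces}
In this section $S$ is of type (P) or (H), and $C_1,\dots,C_n$ represent the orbits of the compact curves $C_v$.

\begin{thm}\label{thm-inoue}
(i) Let $c=|t|^2$ in the case {\rm(P)}, and $0<c<1/\beta$ in the case {\rm(H)}. Then there is a $K$-invariant solution with factor $c$ for which $C_1,\dots,C_n$ have any prescribed positive areas. It is given by \eqref{Xi} and \eqref{omega} below.

(ii) There are no other solutions. A solution is determined by $c$ and the areas, up to the automorphisms $z_1\mapsto e^sz_1$ $(s\in\mathbf R)$ in the case {\rm(P)}.
\end{thm}

By Theorem \ref{thm-H} all these metrics are bihermitian. Dividing by the scale, we obtain the cells mentioned in the introduction. We prove (i) in four steps.

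\vsp\noindent
$\bullet$ {\bf Step 1} (A step function on the real $\lambda$-line).
Give $\gamma^jC_i$ the length $c^j\operatorname{area}(C_i)/4\pi$. Lay intervals of these lengths side by side on $\mathbf R$, following the counterclockwise order of the fan. In the case (H), the first sector fills $(-\infty,0)$ and the second fills $(0,\infty)$. In the case (P), the compact curves fill $(0,\infty)$, and we assign $(-\infty,0)$ to the vector $(1,0)$. Let $v(y)$ be the vector whose interval contains $y$. Then
\begin{equation}\label{v}
v(cy)=Av(y),\qquad \det(v(y),v(y'))\ge0\quad\text{for } y<y'.
\end{equation}
Moreover $|v(y)|=O(|y|^\nu+|y|^{-\nu})$ for some $\nu\in(0,1)$. In the case (H) we take $\nu$ with $\beta=c^{-\nu}$.

\vsp\noindent
$\bullet$ {\bf Step 2} (The toric coordinates).
For $r>0$ define an $\mathbf R^2$-valued axially harmonic function
\begin{equation}\label{Xi}
\Xi(H,r)=\Xi_0-\frac12\int_{\mathbf R}v(y)\Big(\frac1{R_y}-\frac1{\sqrt{1+y^2}}\Big)dy .
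\end{equation}
Differentiating and using \eqref{v}, we see that $\Xi(cH,cr)-A\,\Xi(H,r)$ is constant. We choose $\Xi_0\in\mathbf R^2$ so that the map $\xi=\Xi(H,r)$ intertwines multiplication by $c$ with $\gamma$.

In the case (H) there is a unique such choice, since $1-A$ is invertible. Then $a(\Xi)=-\frac12\int a(v)R_y^{-1}dy<0$, because the two sides differ by a constant and have the same homogeneity. In the case (P) we have $\Xi^2=\log q+\mathrm{const}$. So the condition on the second component is exactly $c=|t|^2$. The condition on the first component fixes $\Xi^2_0$ and leaves $\Xi_0^1$ free.

Let $P$ be the matrix with columns $\Xi_H$ and $\Xi_r$. By \eqref{v},
$$\det P=\frac r4\iint_{y<y'}\det(v(y),v(y'))\,\frac{y'-y}{R_y^3R_{y'}^3}\,dy\,dy'>0 .$$
Thus $(\xi,\theta)$ are local coordinates on $\{r>0\}\times K$.

\vsp\noindent
$\bullet$ {\bf Step 3} (The metric).
Define
\begin{equation}\label{omega}
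\begin{gathered}
\omega=2(dx_1\wedge d\theta_1+dx_2\wedge d\theta_2),\\
dx_1=r(\Xi^2_r\,dH-\Xi^2_H\,dr),\qquad dx_2=-r(\Xi^1_r\,dH-\Xi^1_H\,dr).
\end{gathered}
\end{equation}
The two 1-forms are closed since $\Xi$ is axially harmonic. We have $dx=G\,d\xi$, where $G=r\det P\cdot(PP^{T})^{-1}$ is symmetric and positive with $\det G=r^2$. So $\omega$ is a K\"ahler form with $(g_{j\bar k})=G$, and it has factor $c$. The Riemannian metric is
$$2r\det P\,(dH^2+dr^2)+2\textstyle\sum G_{jk}\,d\theta_jd\theta_k .$$
The $K$-orbits have area proportional to $r$. Hence $\log r$ is harmonic, and $\omega$ is scalar-flat.

\vsp\noindent
$\bullet$ {\bf Step 4} (Extension over $C$).
Let $y\neq0$, and let $v_-$ and $v_+$ be the values of $v$ just to the left and right of $y$. Integrating over a short interval around $y$, we find near $(y,0)$ that
\begin{equation}\label{local}
\Xi=v_-\log p_y+v_+\log q_y+k(H,r^2)
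\end{equation}
with $k=(k^1,k^2)$ smooth. The contribution of $k$ to $x_j$ has the form $r^2l_j(H,r^2)$ with $l_j$ smooth. The construction commutes with $SL(2,\mathbf Z)$, so we may assume $v_-=(1,0)$.

If $v$ jumps at $y$, we may also assume $v_+=(0,1)$. Put $\zeta_1=p_ye^{i\theta_1}$ and $\zeta_2=q_ye^{i\theta_2}$. Then $z_j=\zeta_je^{k^j}$ defines a local diffeomorphism at $\zeta=0$, and
$$\omega=i\textstyle\sum d\zeta_j\wedge d\bar\zeta_j+2\sum d(r^2l_j\,d\theta_j).$$
This is smooth, and non-degenerate at $\zeta=0$.

If $v$ does not jump at $y$, then $\Xi=(\log r+k^1,k^2)$, and by \eqref{v}
$$-2l_1(y,0)=k^2_H(y,0)=\frac12\int\det(v(y),v(y'))\frac{y-y'}{|y-y'|^3}\,dy'<0 .$$
So $(re^{i\theta_1},H,\theta_2)\mapsto(z_1,z_2)$ is a local diffeomorphism along $r=0$. There the form $\omega=-2\,dH\wedge d\theta_2+2\sum d(r^2l_j\,d\theta_j)$ is smooth and non-degenerate.

Thus $\Xi$ extends to a local homeomorphism from $\Pi=\{r\ge0\}\backslash\{(0,0)\}$ to $\tS/K$. It is equivariant for two proper cocompact actions of $\mathbf Z$, so it is proper and is a covering. Since $\tS/K$ is simply connected, it is a homeomorphism. Hence $\omega$ is a solution on $S$. The last formula for $\omega$ shows that the area of $C_v$ is $4\pi$ times the length of its interval. This proves (i).

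\vsp\noindent
{\bf Proof of (ii) of Theorem \ref{thm-inoue}.}
Let $\omega$ be any solution, and let $H,r$ be as in Section 2. If $v,v'$ are adjacent with $\det(v,v')=1$, take toric coordinates with $C_v=\{z=0\}$ and $C_{v'}=\{z'=0\}$. By \eqref{modular} we have $2\nabla^{1,0}H=z\partial_z-z'\partial_{z'}$ along $C$. So $H|_C$ is $K$-invariant, and it increases strictly along each chain in the counterclockwise direction. It maps a compact $C_v$ onto an interval of length $\operatorname{area}(C_v)/4\pi$.

Recall that $H\circ\gamma=cH$ with $c<1$. In the case (H), $A$ moves the first sector counterclockwise and the second clockwise. So $H<0$ on the first chain and $H>0$ on the second. In the case (P) we find in the same way that $H>0$ on the chain and $H<0$ on $C_{(1,0)}$. Therefore the sets $H(C_v)$ are the intervals of Step 1. Let $\Xi$ be the resulting function \eqref{Xi}. In the case (H) it converges by Lemma \ref{lemma-c}, and we normalize it as in Step 2. In the case (P) we leave $\Xi_0$ arbitrary for the moment.

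Consider $h=\xi-\Xi(H,r)$. It is harmonic off $C$ by \eqref{morphism}. By \eqref{local} it is bounded near smooth points of $C$, so it extends harmonically over them. Near a node it is $O(|\log r|)$, so it lies in every $L^m$ with $m<\infty$, and the node is removable too. Thus $h$ is harmonic on $\tS$.

In the case (P), $h\circ\gamma-Ah$ is constant. Lemma \ref{lemma-gap} (iii), applied first to $h^2$ and then to $h^1$, shows that $h$ is constant. We absorb it into $\Xi_0$. Then $\Xi$ is equivariant, so $c=|t|^2$.

In the case (H) we have $h\circ\gamma=Ah$. The subharmonic function $|a(h)|$ has factor $c^{-\nu}$, so it vanishes by Lemma \ref{lemma-gap} (i). By \eqref{killing}, $\omega$ is invariant under the one-parameter subgroup $\ker a$ of $K$. This subgroup has irrational slope. So $\omega$ is $K$-invariant, and so are $r$ and $H$. The equation $a(\xi)=a(\Xi(H,r))$ also shows that $dr\neq0$ off $C$. Hence $(H,r)$ is a local diffeomorphism from the half-plane $\{a(\xi)<0\}$ to $\{r>0\}$. It is proper, because $(H,r):\tS\to\Pi$ is equivariant and $C=\{r=0\}$. So it is a diffeomorphism.

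Now $h$ is an axially harmonic function of $(H,r)$, and it is $O(R^\nu+R^{-\nu})$. It extends harmonically over the axis and, as $\nu<1$, over the origin of $\mathbf R^3$. By Liouville's theorem it is constant. The constant is fixed by $A$, so $h=0$.

In both cases we have obtained $\xi=\Xi(H,r)$. Since $\Xi$ is injective, this determines $H$ and $r$. Then \eqref{metric} gives $(g_{j\bar k})=G$.
\proofend

\begin{rmk}{\rm
The formula \eqref{Xi} is the periodic counterpart of the equations in \cite{H06}, which say that a product of two toric coordinates is a polynomial $\pm\prod(\lambda-\lambda_i)$. On a twistor line with coordinate $\zeta$ one has $\lambda=H+\frac r2(\zeta-\zeta^{-1})$, so that $\lambda-y=(p_y\zeta-q_y)(q_y\zeta+p_y)/2\zeta$. Distributing these linear factors between the two coordinates and taking logarithms leads to the terms in \eqref{local}. We use this only as motivation.
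}\end{rmk}

\begin{rmk}{\rm
In the case (P) the argument of $t$ is unrestricted, since changing it only composes $\gamma$ with an element of $K$. This disagrees with \cite[Proposition 3.4]{FP16}, which asserts that $t$ must be real. The proof given there takes the two complex structures to be isomorphic, as they are in the examples of \cite{FP10}. That is an additional hypothesis.
}\end{rmk}

\section{The blown-up surfaces}
In this section we prove the classification.

\begin{thm}\label{thm-main}
Let $S$ be a compact complex surface with $b_1$ odd and $b_2>0$. Then $S$ carries an anti-self-dual bihermitian metric iff it is admissible and one of the following holds.

(a) The minimal model is of type {\rm(P)} or {\rm(H)}.

(b) The minimal model is of type {\rm(D)}, and there are centers over both $E_1$ and $E_2$.

(c) The minimal model is of type {\rm(D)} and, after possibly exchanging $z_1$ and $z_2$, all the centers lie over $E_1$ and $|\alpha_1|<|\alpha_2|$.

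On these surfaces every anti-self-dual Hermitian metric is bihermitian.
\end{thm}

\subsection{Hopf surfaces blown up once}
The following lemma is LeBrun's construction \cite{L91b}. We include the identification of the surface because we need all values of the parameters.

\begin{lemma}\label{lemma-lebrun}
If $|\alpha_1|<|\alpha_2|$, the blowing-up of a surface {\rm(D)} at one point of $E_1$ has a solution.
\end{lemma}

\noindent Proof.
We may assume that the point is $(0,1)$. The second projection maps $\Gamma$ isomorphically onto a group $\Gamma_2\subset\mathbf C^*$. Consider the upper half-space $\{(z,p)\in\mathbf C\times\mathbf R\mid p>0\}$ with its hyperbolic metric $g_0$. Fix $p_0>0$ and put
$$V=1+\sum_{\mu\in\Gamma_2}(e^{2d_\mu}-1)^{-1},$$
where $d_\mu$ is the distance from $(\mu,|\mu|p_0)$. The series converges geometrically, and $(V-1)/p^2$ is a smooth function of $(z,p^2)$ near $\{p=0,\,z\neq0\}$.

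We use the hyperbolic ansatz \cite{L91a}. On the circle bundle with a connection $\vartheta$ of curvature $*dV$, the metric $p^2(Vg_0+V^{-1}\vartheta^2)$ is scalar-flat and K\"ahler, with $(1,0)$-forms $dz$ and $V\,dp/p+i\vartheta$. It extends smoothly when a fixed point is added over each pole and over each point $(z,0)$ with $z\ne0$. Let $X$ be the resulting surface, and $\Sigma_\mu\subset X$ the rational curve over the vertical segment below the pole with index $\mu$.

The integral $\int V\,dp/p$ diverges at $0$, at $\infty$ and at the poles. So the complement of $\{p=0\}\cup\bigcup\Sigma_\mu$ is a principal $\mathbf C^*$-bundle over the $z$-plane. It is trivial, and we let $z_1$ be a fiber coordinate. As $|z_1|$ increases with $p$, it is locally bounded on $X$, and $z_1$ extends holomorphically by zero. The map $(z_1,z):X\to\mathbf C^2\backslash\{0\}$ contracts each $\Sigma_\mu$ to $(0,\mu)$ and is bijective elsewhere. So it is the blowing-up of these points.

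Each map $(z,p)\mapsto(\mu z,|\mu|p)$ lifts to a holomorphic homothety of $X$. The lift is unique up to the circle action and has the form $(f_\mu(z)z_1,\mu z)$. Multiplying $z_1$ by $\prod_{j\ge0}f_{\alpha_2}(\alpha_2^jz)/f_{\alpha_2}(0)$ makes $f_{\alpha_2}$ constant. The lifts commute, since a commutator lies in the circle and is trivial on $z=0$. Hence all the $f_\mu$ are constant. Those with $|\mu|=1$ have modulus one, and
$$|f_{\alpha_2}|=\exp\Big(-\int_{|\alpha_2|}^1V(0,p)\frac{dp}p\Big)=|\alpha_2|\,(1+p_0^2)^{-|\Gamma_0|/2}.$$
Choose $p_0$ so that this equals $|\alpha_1|$. After adjusting the lifts by the circle action, we obtain the group $\Gamma$.
\proofend

\subsection{Infinitesimal deformations}
Let $\omega$ be a solution on an admissible surface, and fix a smooth function $N$ on $\tS$ with $N\circ\gamma=N+1$. Let $\mathscr E$ be the space of closed real $(1,1)$-forms $\dot\omega$ such that
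$$\gamma^*\dot\omega=c\,\dot\omega+\dot c\,\omega$$
for some $\dot c\in\mathbf R$. The linearized scalar curvature is a map $D$ from $\mathscr E$ to the functions with factor $c^{-1}$. On functions with factor $c$, the operator $L=D\circ\dd$ is elliptic of index zero, since its principal part is a multiple of $\Delta^2$.

\begin{lemma}\label{lemma-index}
(i) Every finite-dimensional subspace of $\mathscr E$ is tangent at $\omega$ to a smooth family of K\"ahler forms $\omega_\tau$ with factors $c_\tau$. (ii) The index of $D$ is $n+1$.
\end{lemma}

\noindent Proof.
Let $\mathbf R_c$, $\mathscr O_c$ and $\mathscr P_c$ be the sheaves on $S$ of locally constant, holomorphic and real pluriharmonic functions with factor $c$. As $\tS$ is simply connected and $c\ne1$, the groups $H^j(\mathbf R_c)$ vanish for $j=0,1$. By duality they vanish for $j=3,4$. So $\dim H^2(\mathbf R_c)=n$. A holomorphic 2-form with factor $c^{-1}$ pairs with $\sigma$ to give a holomorphic function $f$, and $|f|^{1/2}=0$ by Lemma \ref{lemma-gap} (i). Hence $H^2(\mathscr O_c)=0$, and Riemann--Roch gives $h^0(\mathscr O_c)=h^1(\mathscr O_c)$.

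For (i) we argue as in \cite{G14}. By the vanishing of $H^3(\mathbf R_c)$ and $H^2(\mathscr O_c)$, the complex $\Lambda^{1,1}\to\Lambda^3\to\Lambda^4$ with factor $c$ is exact at $\Lambda^3$. It is also elliptic there. So its Laplacian on $\Lambda^3$ is invertible for all factors $c'$ near $c$, and the projection onto closed $(1,1)$-forms depends smoothly on $c'$. Given $\dot\omega$, put $c_\tau=c+\tau\dot c$. The form
$$(c_\tau/c)^N\big(\omega+\tau\dot\omega-\tau(\dot c/c)N\omega\big)$$
has factor $c_\tau$ and is closed modulo $\tau^2$. Its projection is the required family. The same formula works with several parameters.

Projecting $(c'/c)^N\omega$ shows that $\dot c$ takes non-zero values on $\mathscr E$. The map $\dd$ from functions with factor $c$ to $\{\dot c=0\}$ has kernel $H^0(\mathscr P_c)$ and cokernel $H^1(\mathscr P_c)$. Its index is $-n$, by the exact sequence $0\to\mathbf R_c\to\mathscr O_c\to\mathscr P_c\to0$. Since $L$ has index zero, (ii) follows.
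\proofend

\begin{prop}\label{prop-onto}
Let $S$ be of type {\rm(P)} or {\rm(H)}, or as in Lemma \ref{lemma-lebrun}. Then $D$ is surjective for every solution on $S$.
\end{prop}

\noindent Proof.
It suffices to show that $\dim\ker D\le n+1$. Let $D\dot\omega=0$, and put $\omega_s=\omega+s\dot\omega$ and $c_s=c+s\dot c$. We work modulo $s^2$, and dots denote derivatives at $s=0$.

Since $d\kappa_0=0$, Lemma \ref{lemma-kappa} gives $d^+\dot\kappa=0$. The form $\kappa_s-d((c_s/c)^NH)$ has factor $c_s$ and vanishes at $s=0$, so its derivative has factor $c$. By \eqref{period} and Lemma \ref{lemma-asd} this derivative is exact. We obtain $H_s$ with factor $c_s$ and $dH_s=\kappa_s$. Consequently \eqref{morphism}--\eqref{killing} hold modulo $s^2$. In each of our cases $dr\ne0$ off $C$, so $(\dot H,\dot r)$ determines $\dot\omega$ by \eqref{metric}. Note also that $\dot r/r$ is smooth on $\tS$.

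Suppose that $S$ is not of type (H). The function $\dot q/q$ is smooth, since $q=r/p$ near its zeros. It is harmonic by \eqref{morphism}, because $\log q_s-\log|z_2|$ is constant at $s=0$. Under $\gamma$ it changes by $\dot c/2c$. So Lemma \ref{lemma-gap} (iii) gives
\begin{equation}\label{cdot}
\dot c=0,\qquad \dot q/q=\mathrm{const}.
\end{equation}

Let $S$ be of type (P) or (H). Impose the conditions that $\dot c=0$ and $\int_{C_i}\dot\omega=0$ for all $i$. These are $n+1$ conditions in the case (H), and $n$ conditions in the case (P) by \eqref{cdot}. Then $\dot H$ takes the same value at all the nodes of a chain. This value is zero, since $\dot H$ has factor $c$. By \eqref{modular}, $d\dot H$ also vanishes at the nodes. Thus $\dot H=O(R_y)$ near the node where $H=y$, and \eqref{local} shows that
$$h=\Xi_H\dot H+\Xi_r\dot r$$
is locally bounded. It is the derivative of $\Xi(H_s,r_s)-\xi$, which is harmonic modulo $s^2$ and vanishes at $s=0$. So $h$ is harmonic on $\tS$, and $h\circ\gamma=Ah$.

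In the case (P), Lemma \ref{lemma-gap} (iii) makes $h$ a constant vector fixed by $A$. This leaves one parameter. In the case (H) we get $a(h)=0$, so $\dot\omega$ is $K$-invariant by \eqref{killing}. Then $h=0$ by Liouville's theorem, exactly as in the proof of Theorem \ref{thm-inoue}. As $P$ is invertible, the bound follows in both cases.

Finally let $S$ be as in Lemma \ref{lemma-lebrun}, so that $n=1$. By Proposition \ref{prop-hopf} and \eqref{cdot}, we can rescale $\omega$ and subtract a multiple of $\omega$ from $\dot\omega$ so that $q_s=|z_2|$. Now \eqref{killing} with $F=\log q$ gives $\nabla^{1,0}p_s^2=\partial_{w_1}$. So $\omega_s$ is invariant under rotation of $z_1$. From $(p+iq)^2=2(H+ir)$ we get $dp=I\,dq$. Since $\log p$ and $z_2$ are harmonic, it follows that
$$\Delta\,F(z_2,p)=|dp|^2(F_{pp}+F_p/p+4F_{z_2\bar z_2}),$$
and this too holds modulo $s^2$.

Where $z_1\neq0$, write $\xi_1=F(z_2,p)$ for the metric $\omega$. Then $F(z_2,p_s)-\xi_1$ is harmonic modulo $s^2$. Hence
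$$h=F_p\,\dot p=\frac{p^2}{g_{1\bar1}}\cdot\frac{\dot r}r$$
is harmonic, where $g_{1\bar1}=|\partial_{w_1}|^2$. This function descends to $S$. It is smooth except possibly at the single isolated fixed point $o$ of the circle action. If $\dot r(o)\ne0$, then $h$ tends to $+\infty$ or to $-\infty$ at $o$, contrary to the maximum principle. So the invariant function $\dot r$ vanishes at $o$, necessarily to second order. Then $h$ is bounded, and hence constant. This constant determines $(\dot p,\dot q)$ and therefore $\dot\omega$. So $\dim\ker D\le2$.
\proofend

\subsection{Blowing up}
Fix a finite subset of $S$ over which all later centers will lie, and choose $N$ to vanish near one lift of each of its points. Suppose we are given
\begin{itemize}
\item a smooth finite-dimensional family of K\"ahler forms $\omega_\tau$ on $\tS$ with factors $c_\tau$,
\item a finite-dimensional space $\mathscr F\subset C^\infty(S)$,
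\item a finite set $Y\subset S$ on which $\sigma\ne0$.
\end{itemize}
For $f\in\mathscr F$, and $\phi\in C^{4,1/2}(S)$ vanishing on $Y$, put
$$\Phi(\phi,\tau,f)=c_\tau^N\scal\big(\omega_\tau+\dd(c_\tau^N\phi)\big)-f\ \in C^{0,1/2}(S).$$
We call these data {\em non-degenerate with value} $f_0\in\mathscr F$ if $\Phi$ vanishes at $(0,0,f_0)$ and $d\Phi$ is bijective there. If $f_0=0$, then $\omega_0$ is a solution.

Every solution with $D$ surjective belongs to non-degenerate data with $\mathscr F=0$. Indeed, choose $Y$ so that restriction to $Y$ is an isomorphism on $\ker L$. By Lemma \ref{lemma-index} (i), choose the family so that $D$ maps its tangent space isomorphically onto a complement of the image of $L$.

\begin{prop}\label{prop-glue}
Take non-degenerate data with value $f_0$, distinct points $o_j$ of the fixed subset, and numbers $m_j>0$. For small $\eps>0$, the blowing-up $\hat S$ at these points has non-degenerate data with the same $\mathscr F$ and $Y$, and with value $f_\eps=f_0+O(\eps^2)$.

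If a smooth 4-form $\Theta$ on $S$ satisfies $\int_S d\Phi(\phi,\tau,0)\,\Theta=0$ for all $\phi$ and $\tau$, then
\begin{equation}\label{balance}
\lim_{\eps\to0}\eps^{-2}\int_S(f_\eps-f_0)\,\Theta=C_0\sum_j m_j\,\frac{\Theta}{\omega_0^2}(o_j),
\end{equation}
where $C_0\ne0$ is universal and $\omega_0$ is evaluated at the chosen lifts.

If the data and the $m_j$ vary continuously in a compact family, then so do the new data, and the estimates are uniform.
\end{prop}

\noindent Proof.
Near $o_j$ take coordinates with $\omega_0=\dd(|z|^2+O(|z|^4))$, and a fixed cut-off function $\chi$ supported where $N=0$. Adding $\eps^2m_j\,\dd(\chi\log|z|^2)$ to $\omega_\tau$, equivariantly with factor $c_\tau$, gives K\"ahler forms $\hat\omega_\tau$ on the cover of $\hat S$. Let $\hat\Phi$ be the corresponding map. Let $\varrho$ equal $(|z|^2+\eps^2)^{1/2}$ near $o_j$ and be comparable to $1$ elsewhere. We write $C^{k,1/2}_\delta$ for the H\"older space of tensors of size $O(\varrho^\delta)$, with derivatives measured at scale $\varrho$. On the source of $\hat\Phi$ we use the norm
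$$\sup|\phi|+\|d\phi\|_{C^{3,1/2}_{-1/2}}+|\tau|+|f|,$$
and on the target the norm of $C^{0,1/2}_{-7/2}$.

We first estimate the error. The Burns metric $\dd(|z|^2+\eps^2m_j\log|z|^2)$ is scalar-flat \cite{L91a}. Near $o_j$, the form $\hat\omega_0$ differs from it by a term of relative size $O(\varrho^2)$. So $\scal(\hat\omega_0)=O(1)$ for $|z|\le\eps$. For $|z|\ge\eps$, the form $\hat\omega_0$ is the flat form plus two terms, of sizes $O(\varrho^2)$ and $O(\eps^2\varrho^{-2})$. Taken alone, these give scalar curvature $f_0$ and $0$. Taking the mixed second difference, we get $\scal(\hat\omega_0)-f_0=O(\eps^2\varrho^{-2})$. Hence $\|\hat\Phi(0,0,f_0)\|=O(\eps^2)$.

Next we claim that the inverse of $d\hat\Phi$ at $(0,0,f_0)$ exists and is bounded uniformly in $\eps$. The operator has index zero, like $d\Phi$. So if the claim fails, there are triples $(\phi,\tau,f)$ of norm one whose images tend to zero along a sequence $\eps\to0$. A subsequence converges away from the $o_j$. The limit satisfies $\phi=\mathrm{const}+O(|z|^{1/2})$ near $o_j$, so the linearized equation holds weakly across $o_j$. The limit is therefore in $\ker d\Phi$, and it is zero.

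By Schauder estimates, $\sup\varrho^{1/2}|d\phi|$ then stays away from zero, and it is attained at points where $\varrho\to0$. Rescale at these points and subtract constants. We get a non-constant function $\psi$ with $d\psi=O(\varrho^{-1/2})$ which solves the linearized equation on flat $\mathbf C^2\backslash\{0\}$ or on the Burns metric. The first case is excluded by expanding the biharmonic function $\psi$ in spherical harmonics. In the second case the same expansion at infinity gives $\psi=b\log\varrho+\mathrm{const}+O(\varrho^{-1})$. The equation is $(\bar\partial\nabla^{1,0})^*\bar\partial\nabla^{1,0}\psi=0$. Integrating it gives $b=0$. Integrating it against $\psi$ then shows that $\nabla^{1,0}\psi$ is holomorphic. This field decays, so it vanishes by Hartogs' theorem. This contradiction proves the claim.

A triple of norm $O(\eps^2)$ changes the metric by a term of relative size $O(\eps^2\varrho^{-3/2})=O(\eps^{1/2})$. So it changes $d\hat\Phi$ by $O(\eps^{1/2})$. The contraction principle now gives a zero $(\phi_\eps,\tau_\eps,f_\eps)$ of $\hat\Phi$ within $O(\eps^2)$ of $(0,0,f_0)$. The differential is bijective there, and the zero depends continuously on all parameters. By elliptic regularity $\phi_\eps$ is smooth. The new data consist of the family $\hat\omega_\tau+\dd(c_\tau^N\phi_\eps)$, centered at $\tau_\eps$.

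Finally, along a subsequence, $\eps^{-2}(\phi_\eps,\tau_\eps,f_\eps-f_0)$ converges away from the $o_j$ to a triple $(\phi,\tau,f)$ with $d\phi=O(|z|^{-1/2})$. The expression
$$d\Phi\Big(\phi+\sum m_j\chi\log|z|^2,\ \tau,\ f\Big)$$
vanishes away from the $o_j$. Since $\log|z|$ is a multiple of the fundamental solution of $\Delta^2$ on $\mathbf R^4$, as a distribution it is a fixed non-zero multiple of $\sum m_j\delta_{o_j}$. Pairing with $\Theta$ gives \eqref{balance}. Both limiting arguments allow the parameters to vary along the sequence, which gives the uniformity.
\proofend

\vsp\noindent
{\bf Proof of Theorem \ref{thm-main}.}
A surface with $b_1$ odd and $b_2>0$ is not hyperhermitian. So the conditions are necessary by Propositions \ref{prop-P} and \ref{prop-hopf}. By Theorem \ref{thm-H} it remains only to find a solution on each of the surfaces.

In the case (a), we start from Theorem \ref{thm-inoue}. In the case (c), and in the case (b) with $|\alpha_1|\ne|\alpha_2|$, we may assume that $|\alpha_1|<|\alpha_2|$ and that the first center lies on $E_1$. We then start from Lemma \ref{lemma-lebrun}. In each of these cases Proposition \ref{prop-onto} provides non-degenerate data with $\mathscr F=0$. Applying Proposition \ref{prop-glue} once for each remaining center gives a solution on $S$.

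There remains the case (b) with $|\alpha_1|=|\alpha_2|$. We may assume that the first two centers are $o_1=(1,0)$ and $o_2=(0,1)$. We start from the flat solution $\omega=\dd B$ on the minimal model, where
$$B=|z_1|^2+|z_2|^2+2\operatorname{Re}(b\,z_1\bar z_2).$$
Here $b\in\mathbf C$ is a small parameter if $\Gamma$ consists of scalar matrices, and $b=0$ otherwise.

The operator $L$ is a multiple of $\Delta^2$. By separation of variables, its cokernel is represented by the functions $Q/B^2$, where $Q$ is a real quadratic form with $Q/B$ invariant under $\Gamma$. The space of these $Q$ is an orthogonal sum $\mathscr Q\oplus\mathscr Q'$. Here $\mathscr Q$ consists of the Hermitian forms which are trace-free with respect to $B$, and $\mathscr Q'$ is spanned by $B$ and real parts of holomorphic forms. For $Q\in\mathscr Q'$ we have $\dd(Q\log B)\in\mathscr E$. Moreover $\Delta^2(Q\log B)$ is a non-zero multiple of $Q/B^2$, both for $Q=B$ and for harmonic $Q$. So Lemma \ref{lemma-index} (i), applied to these directions, gives non-degenerate data with value $0$ and
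$$\mathscr F=\{c^NQ/B^2\mid Q\in\mathscr Q\}.$$
The forms $\Theta_Q=c^{-N}QB^{-2}\omega^2$, $Q\in\mathscr Q$, satisfy the assumption of \eqref{balance}. Pairing with them identifies $\mathscr F$ with $\mathscr Q^*$.

Apply Proposition \ref{prop-glue} with $(m_1,m_2)=(1+x,1-x)$, where $x$ is a small real parameter. Write $Q=Q_{11}|z_1|^2+Q_{22}|z_2|^2+2\operatorname{Re}(Q_{12}z_1\bar z_2)$. The trace condition is $Q_{11}+Q_{22}=2\operatorname{Re}(\bar b\,Q_{12})$. So $Q_{11}-Q_{22}$ and $Q_{12}$ are coordinates on $\mathscr Q$, the second being present exactly when $b$ is. By \eqref{balance}, $\eps^{-2}f_\eps$ converges, uniformly for $(x,b)$ in a small closed ball, to the functional
$$Q\longmapsto C_0\big(x\,(Q_{11}-Q_{22})+2\operatorname{Re}(\bar b\,Q_{12})\big).$$
In our coordinates this is a linear isomorphism of $(x,b)$. Hence, for a fixed small $\eps$, the map $(x,b)\mapsto f_\eps$ does not vanish on the boundary of the ball and has degree $\pm1$ there.

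Now blow up the remaining centers one at a time by Proposition \ref{prop-glue}, with parameters so small that this property of the value is kept. At the end the value vanishes for some $(x,b)$ in the ball. This gives a solution on $S$.
\proofend

\end{document}
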